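\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RF}{\textnormal{\textsc{Random-Facet}}}
\newcommand{\RP}{\textnormal{\textsc{Random-Facet}}\ensuremath{^{1P}}}
\newcommand{\RB}{\textnormal{\textsc{Random-Bland}}}
\newcommand{\Count}{\textnormal{\textsc{Count}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eu}{\mathrm{e}}

\title{A short proof of the \RF\ and \RB\\ lower bounds for shortest paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Friedmann, Hansen and Zwick showed that the \RF\ pivoting rule may need an expected number of $2^{\tilde\Omega(\sqrt[3]{m})}$ pivoting steps to find shortest paths in an acyclic graph with $m$ edges. They also showed that its one-permutation variant \RP, and the randomized version \RB\ of Bland's rule, may need $2^{\tilde\Omega(\sqrt{m})}$ steps. We give a short, self-contained proof of all three bounds, with slightly better logarithmic factors. Redirecting one type of edge in their graphs removes the need for most of their gadgets. Letting both recursive calls of \RF\ read the same sequence of independent random edges then reduces its analysis to a deterministic doubling argument and a first moment estimate.
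\end{abstract}

\section{Introduction}

The simplex algorithm of Dantzig \cite{Dantzig} solves a linear program by walking along improving edges of its polytope. The choice of edge is left to a \emph{pivoting rule}. Beginning with Klee and Minty \cite{KM}, exponential lower bounds have been found for most natural deterministic rules. (Disser and Mosis \cite{DM} treat several of them with one construction.) In contrast, the randomized \RF\ rule of Kalai \cite{Kalai} and of Matou\v{s}ek, Sharir and Welzl \cite{MSW} solves every linear program with $m$ inequalities in an expected number of $2^{\tilde O(\sqrt m)}$ steps. For later refinements of the rule and of its analysis, see Hansen and Zwick \cite{HZ15,HZ26} and Zwick \cite{Zwick}.

Matou\v{s}ek \cite{Matousek} proved an essentially matching lower bound in an abstract setting. For concrete games and linear programs, Friedmann, Hansen and Zwick \cite{FHZsoda,FHZstoc} obtained a $2^{\tilde\Omega(\sqrt m)}$ lower bound for \RP, a variant that takes all its decisions from one random permutation. Their claim that \RF\ and \RP\ have the same expected running time turned out to be false \cite{Errata}, and a $2^{\tilde\Omega(\sqrt[3]m)}$ bound for \RF\ itself, on Markov decision processes, was given in Hansen's thesis \cite{Hansen}. Friedmann, Hansen and Zwick \cite{FHZ} then showed that \emph{shortest paths} problems on acyclic graphs with non-negative costs already give these bounds, and added a bound for \RB, which is Bland's rule \cite{Bland} with a random order of the variables. We are not aware of another proof of their results.

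In this paper we give a much shorter proof, for the same class of problems but with simpler graphs. The expected number of pivoting steps on a graph with $m$ edges is shown to be $2^{\Omega(\varphi(m))}$, where $\varphi(m)$ is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|cl}
 & \cite[Theorems 6.3, 7.1, 8.1]{FHZ} & \multicolumn{2}{c}{This paper}\\ \hline
\RF & $m^{1/3}/\log m$ & $m^{1/3}/\log^{1/3} m$ & (Theorem \ref{T-RF})\\
\RP & $m^{1/2}/\log^{3/2} m$ & $m^{1/2}/\log^{1/2} m$ & (Theorem \ref{T-RP})\\
\RB & $m^{1/2}/\log^{3/2} m$ & $m^{1/2}/\log m$ & (Theorem \ref{T-RB})
\end{tabular}
\end{center}

Our graphs are a modification of those of \cite{FHZ}. We take from there the layered binary counter and its reset mechanism, the use of parallel copies to delay the removal of an edge and of a path to hasten it, and the link with increasing subsequences. The idea of sharing randomness between the two recursive calls goes back to \cite{FHZsoda}. What we add is a change to the graphs that keeps the paths inside the current tree during a reset, a form of shared randomness that is valid for \RF, and a direct counting argument for \RB. These replace the analysis of computation paths in \cite{FHZ}, which builds on G\"artner \cite{Gartner}, as well as the two further case analyses used there for \RP\ and \RB. No lemma of \cite{FHZ} is assumed.

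Section \ref{S-rules} defines the three rules, and Section \ref{S-high} outlines the proofs. Section \ref{S-graphs} constructs the graphs. Sections \ref{S-RF}, \ref{S-RP} and \ref{S-RB} prove the bounds for \RF, \RP\ and \RB, respectively. Section \ref{S-conclude} lists the problems that remain open.

\section{Shortest paths and the three pivoting rules}\label{S-rules}

Let $G=(V,E,c)$ be an acyclic directed graph with edge costs, possibly with parallel edges, in which the \emph{target} $z$ is the only vertex without outgoing edges. A \emph{tree} $B\subseteq E$ consists of one outgoing edge of each vertex other than $z$. Let $y_B(v)$ be the cost of the path from $v$ to $z$ in $B$. An edge $e=(u,v)$ \emph{improves} $B$ if $c(e)+y_B(v)<y_B(u)$. The corresponding \emph{switch} replaces the edge of $B$ leaving $u$ by~$e$, and gives a tree $B[e]$. It decreases $y_B(u)$ and increases no other value. A tree $B\subseteq F$ is \emph{optimal for}~$F$ if no edge of $F$ improves it. Equivalently, $y_B$ is the distance to $z$ in the subgraph $(V,F)$.

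Consider the linear program that sends one unit of flow from every vertex to $z$ at minimum cost. It has one non-negative variable per edge. Its feasible bases are the trees, and its pivoting steps are the switches. We can therefore describe the rules in terms of trees. We write $F-e$ for $F\setminus\{e\}$.

For a tree $B\subseteq F$, the call $\RF(F,B)$ finds an optimal tree for $F$ as follows.
\begin{enumerate}
\item If $F=B$, return $B$. Otherwise choose $e\in F\setminus B$ uniformly at random.
\item Compute $B'=\RF(F-e,B)$.
\item If $e$ improves $B'$, perform the switch and return $\RF(F,B'[e])$. Otherwise return $B'$.
\end{enumerate}
The first call has $F=E$.

The other two rules begin by ordering the edges uniformly at random. We generate this order from independent \emph{priorities} $\sigma(e)$, uniform in $(0,1]$. The rule \RP\ is the recursion above, with $e$ always the edge of lowest priority in $F\setminus B$. The rule \RB\ repeatedly switches to the improving edge of highest priority, until there is none.

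\section{A high-level description of the proofs}\label{S-high}

Our graphs have $n$ levels, one for each bit of a counter. Level $i$ has a \emph{bit edge} $\beta_i$, and the bit is set when $\beta_i$ is in the tree. The level also has a path $A_i$, its \emph{chain}. If $\beta_i$ is available but the chain is broken, then all lower bits are reset in every optimal tree.

The recursion should behave as follows. It removes $\beta_i$, and the lower bits count inside the first recursive call. This call returns a tree that avoids $A_i$. After the switch to $\beta_i$, the recursion can therefore remove an edge of $A_i$, which resets the lower bits. When that edge is put back, the lower bits count a second time. If $h$ levels behave in this way, in decreasing order, then at least $2^h-1$ switches are made.

The danger is that a chain is broken before its turn. In \cite{FHZ}, a reset pushes the chains of all lower levels out of the tree, where they can be removed. Each level is therefore given many chains, the bit edge is replaced by a still longer path, and the analysis must track all these paths. We let the edges that exit a chain lead to the vertex $w_{i+1}$ instead of $u_{i+1}$ (see Table \ref{Tab-edges}). A reset then leaves the lower chains \emph{in} the tree, and \RF\ and \RP\ never remove a tree edge. One chain and one bit edge per level are now enough.

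To find the $h$ levels, we want to see all random choices in advance. We draw a sequence of independent random edges, and let each call use the next one that lies in $F\setminus B$. The unread part of the sequence is independent of the part already read, which is not true of a permutation. By linearity of expectation, both recursive calls may continue with the same unread part.

\section{The lower bound construction}\label{S-graphs}

Let $n,s\ge1$. For $i\in[n]=\{1,\dots,n\}$, level $i$ has the vertices $u_i,b_i,a_{i,1},\dots,a_{i,s}$. We write
\[
w_i=a_{i,1},\qquad a_{i,s+1}=b_i,\qquad u_{n+1}=w_{n+1}=z,\qquad c_i=3^i s .
\]
The edges are listed in Table \ref{Tab-edges} and illustrated in Figure \ref{Fig-level}. The $s$ chain edges of level $i$ form the chain $A_i$, a path from $w_i$ to $b_i$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|l|}
\hline
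Edge & Cost & Type\\ \hline\hline
$b_i\to w_{i+1}$ & $0$ & the bit edge $\beta_i$\\ \hline
$a_{i,j}\to a_{i,j+1}$, \ $j\in[s]$ & $0$ & chain edges\\ \hline
$a_{i,j}\to w_{i+1}$, \ $j\in[s]$ & $c_i+j-1$ & auxiliary edges\\
$b_i\to u_{i+1}$ & $2c_i$ & \\
$u_i\to u_{i+1}$ & $c_i$ & \\
$u_i\to b_i$ & $0$ & \\ \hline
\end{tabular}
\caption{The edges leaving the vertices of level $i$.}\label{Tab-edges}
\end{table}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,v/.style={circle,draw,minimum size=10mm,inner sep=0pt}]
\node[v] (u) at (0,0) {$u_i$};
\node[v] (U) at (8,0) {$u_{i+1}$};
\node[v] (w) at (0,3) {$w_i$};
\node[v] (W) at (8,3) {$w_{i+1}$};
\node[v] (b) at (4,1.5) {$b_i$};
\draw[->,very thick] (u) -- node[below] {$c_i$} (U);
\draw[->,very thick] (w) -- node[above] {$c_i$} (W);
\draw[->,very thick] (u) -- node[above] {$0$} (b);
\draw[->,very thick] (b) -- node[above] {$2c_i$} (U);
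\draw[->] (w) -- node[above] {$0$} node[below] {$A_i$} (b);
\draw[->] (b) -- node[above] {$0$} node[below] {$\beta_i$} (W);
\end{tikzpicture}
\caption{Level $i$ for $s=1$. Auxiliary edges are bold.}\label{Fig-level}
\end{figure}

The graph $H_{n,r,s,t}$ is obtained by taking $r$ parallel copies of every chain edge and $t$ parallel copies of every auxiliary edge. (We need $r>1$ only for \RB.) It is acyclic, its costs are non-negative integers, and its edge set $E$ has size
\[
m \;=\; n\bigl(1+rs+(s+3)t\bigr).
\]
We write $A_i\subseteq F$ if $F$ contains a copy of every edge of $A_i$, and $A_i\cap F=\emptyset$ if it contains no copy of any of them. The initial tree $B_0$ consists of one copy of each chain edge and of each of the edges $b_i\to u_{i+1}$ and $u_i\to u_{i+1}$.

\begin{definition}
A set $F\subseteq E$ is \emph{functional} if it contains a copy of every auxiliary edge. Level $i$ is \emph{live} in $F$ if $\beta_i\in F$. It is \emph{blocked} in $F$ if it is live and $A_i\not\subseteq F$.
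\end{definition}

\begin{lemma}\label{L-opt}
Let $F$ be functional, let $B$ be optimal for $F$, and let $i\in[n]$.
\begin{itemize}
\item[$(i)$] Suppose that no level $j>i$ is blocked. Then $y_B(u_{i+1})=y_B(w_{i+1})$. If level $i$ is live and not blocked, then $\beta_i\in B$ and $A_i\subseteq B$. If level $i$ is not live, then $A_i\cap B=\emptyset$.
\item[$(ii)$] Suppose that some level $j>i$ is blocked. Then $\beta_i\notin B$. If $A_i\subseteq F$, then $A_i\subseteq B$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d_i=y_B(w_i)-y_B(u_i)$, so that $d_{n+1}=0$. Fix $i$ and put $y(v)=y_B(v)-y_B(u_{i+1})$. Then $y(b_i)=\min\{d_{i+1},2c_i\}$ if level $i$ is live, and $y(b_i)=2c_i$ otherwise. Also $y(u_i)=\min\{c_i,y(b_i)\}$. The exits from the chain get more expensive along the chain, so $y(w_i)=\min\{d_{i+1}+c_i,y(b_i)\}$ if $A_i\subseteq F$, and $y(w_i)=d_{i+1}+c_i$ otherwise. This gives:
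\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l|ccc|c}
 & d_{i+1} & \text{level } i & y(b_i) & y(u_i) & y(w_i) & d_i\\ \hline
1 & 0 & \text{live, not blocked} & 0 & 0 & 0 & 0\\
2 & 0 & \text{not live} & 2c_i & c_i & c_i & 0\\
3 & 0 & \text{blocked} & 0 & 0 & c_i & c_i\\
4 & \ge 3c_i & A_i\subseteq F & 2c_i & c_i & 2c_i & c_i\\
5 & \ge 3c_i & A_i\not\subseteq F & 2c_i & c_i & d_{i+1}+c_i & d_{i+1}
\end{array}
\]
Since $c_{i+1}=3c_i$, backward induction shows that $d_i=0$ if no level $j\ge i$ is blocked, and that $d_i\ge c_i$ otherwise. So rows 1--3 apply in $(i)$, and rows 4--5 apply in $(ii)$.

At $b_i$, the edge $\beta_i$ is strictly better than $b_i\to u_{i+1}$ in row 1, and strictly worse in rows 4 and~5. In rows 1 and 4 we have $y(b_i)<d_{i+1}+c_i$, so following the chain to its end is strictly better than any exit, and $A_i\subseteq B$. In row 2 we have $c_i+s-1<y(b_i)$, so at every $a_{i,j}$ with $j\in[s]$ it is strictly best to exit at once, and $A_i\cap B=\emptyset$.
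\end{proof}

From now on, $p\ge1$ is an integer and
\[
n=4p^2,\qquad \lambda=\lceil\log_2(80ns)\rceil .
\]
We divide the levels into $p$ \emph{blocks} of $4p$ consecutive levels, numbered so that block $1$ holds the highest levels and block $p$ the lowest. Each of the three proofs defines when a block \emph{succeeds}, and ends with the following lemma.

\begin{lemma}\label{L-avg}
Let $W\in\{0,\dots,p\}$ and $Z\ge0$ be random variables, and let $S$ be an event on which $Z\ge2^W-1$. If $\Pr[S]\ge\frac{15}{16}$ and $\EE[W]\ge\frac{3p}{16}$, then $\EE[Z]\ge2^{p/8}-1$.
\end{lemma}

\begin{proof}
Let $W'=W$ on $S$, and $W'=0$ otherwise. Then $Z\ge2^{W'}-1$ and $\EE[W']\ge\frac{3p}{16}-\frac{p}{16}=\frac p8$. Apply Jensen's inequality.
\end{proof}

\section{Lower bound for \RF}\label{S-RF}

\begin{theorem}\label{T-RF}
Let $r=1$, $s=4p$ and $t=\lambda$, so that $H_{n,r,s,t}$ has $m=\Theta(p^3\log p)$ edges. Started from~$B_0$, \RF\ makes in expectation at least $2^{p/8}-1=2^{\Omega((m/\log m)^{1/3})}$ switches.
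\end{theorem}

The two lemmas of this section hold for $r=1$ and arbitrary $s$ and $t$. A \emph{schedule} is a sequence of sets $X_1,\dots,X_L\subseteq E$. The procedure $\Count(F,B,k)$ counts the switches of a recursion that, at \emph{time}~$k$, may only remove edges of $X_k$.
\begin{enumerate}
\item If $k>L$, return $0$.
\item If $X_k\cap(F\setminus B)=\emptyset$, return $\Count(F,B,k+1)$.
\item Otherwise choose any $e\in X_k\cap(F\setminus B)$ and any optimal tree $B'$ for $F-e$. If $e$ improves $B'$, return
\[
\Count(F-e,B,k)+1+\Count(F,B'[e],k).
\]
If it does not, return $\Count(F-e,B,k)$.
\end{enumerate}
The recursion is finite, since each recursive call increases $k$, or shrinks $F$, or keeps both and decreases $\sum_v y_B(v)$. Let $g_k(F,B)$ be the smallest value that $\Count(F,B,k)$ can return, over all the choices. It depends on the schedule only through $X_k,\dots,X_L$. Let $f(F,B)$ be the expected number of switches made by $\RF(F,B)$.

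\begin{lemma}\label{L-seq}
Let $X_k=\{e_k\}$, where $e_1,\dots,e_L$ are independent and uniform in $E$. Then $\EE[g_k(F,B)]\le f(F,B)$ for every $k\in[L+1]$, every $F\subseteq E$ and every tree $B\subseteq F$.
\end{lemma}

\begin{proof}
We use backward induction on $k$, starting from $g_{L+1}=0$. Note that $g_{k+1}$ is independent of~$e_k$. If $e\notin F\setminus B$, then
\[
\EE[g_k(F,B)\mid e_k=e]\;=\;\EE[g_{k+1}(F,B)]\;\le\; f(F,B).
\]
If $e_k=e\in F\setminus B$, then the recursive calls in step 3 move straight on to time $k+1$, because $e\notin F-e$ and $e\in B'[e]$. Hence, for every fixed optimal tree $B'$ for $F-e$,
\[
\EE[g_k(F,B)\mid e_k=e]\;\le\; f(F-e,B)+
\begin{cases}1+f(F,B'[e])&\text{if $e$ improves $B'$,}\\ 0&\text{otherwise.}\end{cases}
\]
Average the right-hand side over the tree $B'$ returned by $\RF(F-e,B)$, and then over a uniform $e\in F\setminus B$. By the definition of \RF, the result is $f(F,B)$. So the bound holds both given $e_k\in F\setminus B$ and given $e_k\notin F\setminus B$.
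\end{proof}

\begin{definition}
A schedule is \emph{safe} if every auxiliary edge has a copy outside $X_1\cup\dots\cup X_L$. A \emph{ladder} of length $h$ consists of levels $i_1>\dots>i_h$ and times
\[
1\le k_1\le k_1'<k_2\le k_2'<\dots<k_h\le k_h'\le L
\]
such that, for every $q\in[h]$, the first set that contains $\beta_{i_q}$ is $X_{k_q}$, and $X_{k'_q}$ contains an edge of $A_{i_q}$.
\end{definition}

\begin{lemma}\label{L-double}
If a safe schedule has a ladder of length $h$, then $g_1(E,B_0)\ge2^h-1$.
\end{lemma}

\begin{proof}
Assume $h\ge1$, and fix any execution of $\Count(E,B_0,1)$. As the schedule is safe, all edge sets that occur are functional. We only consider calls $(F,B,k)$ in which $F$ has no blocked level. Such a call is \emph{$i$-ready} if $\beta_j\notin B$ and $A_j\subseteq B$ for every live level $j\le i$. The initial call is $n$-ready. We need two facts about a call, with no blocked level, that chooses an edge $e$ and a tree $B'$.
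\begin{itemize}
\item[(a)] \emph{If $e=\beta_j$, then the second recursive call is made. Its tree contains $\beta_j$, no edge of $A_j$, and the chains of all other live levels.}
\item[(b)] \emph{If $e\in A_j$ and level $j$ is live, then the second recursive call is made, and it is $(j-1)$-ready.}
\end{itemize}
In both cases every optimal tree for $F$ contains $e$, by Lemma \ref{L-opt}$(i)$. So $B'$ is not optimal for $F$, and $e$ must improve it. The rest follows from Lemma \ref{L-opt} applied to $F-e$, which has no blocked level in case (a), and in which level $j$ is blocked in case (b).

Define the \emph{successor} of a call to be its second recursive call in case (b), and its first or only recursive call in all other cases. A successor again has no blocked level, and its tree differs from that of its parent only in case (b). The successor of an $i$-ready call is $i$-ready, since case (b) can then occur only with $j>i$. A sequence of successors ends only at time $L+1$, and it cannot leave time $k$ while $X_k$ meets $F\setminus B$.

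We prove the following by backward induction on $q$. The lemma is the case $q=1$.
\begin{quote}
An $i_q$-ready call at a time $k\le k_q$, in which level $i_q$ is live, returns at least $2^{h-q+1}-1$.
\end{quote}
Let $i=i_q$, and follow successors from the given call. They are all $i$-ready, so $\beta_i$ stays in $F\setminus B$ until it is chosen. We thus reach an $i$-ready call that chooses $\beta_i$ at time $k_q$. By (a), it counts a switch and makes two recursive calls. The first of these, $C_1$, is $i$-ready.

From the second one, follow successors until case (b) occurs. Up to that point the tree is the one described in (a). So level $i$ stays live, $A_i\subseteq F\setminus B$, and no chain edge of another live level can be chosen. Since $X_{k'_q}$ meets $A_i$, case (b) does occur, with $j=i$, by time $k'_q$. It gives an $(i-1)$-ready call $C_2$.

If $q=h$, the one switch suffices. Otherwise $C_1$ and $C_2$ are $i_{q+1}$-ready, and their times are less than $k_{q+1}$, so $\beta_{i_{q+1}}$ has not been removed in either. They lie in different branches of the call that chose $\beta_i$. By induction, the given call returns at least $2(2^{h-q}-1)+1=2^{h-q+1}-1$.
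\end{proof}

\begin{proof}[Proof of Theorem \ref{T-RF}]
Let $\ell=m/(4p)$, which is an integer as $n$ divides $m$. Take the schedule of Lemma~\ref{L-seq} with $L=2p\ell=m/2$, and cut it into $2p$ \emph{windows} of $\ell$ consecutive draws.

By a union bound over their positions, all $t$ copies of a given auxiliary edge are drawn with probability at most $(L/m)^t=2^{-\lambda}$. There are $n(s+3)\le4ns$ auxiliary edges, so the schedule is safe with probability at least $\frac{15}{16}$.

Say that block $q$ succeeds if it has a level $i$ such that $\beta_i$ is first drawn in window $2q-1$, and an edge of $A_i$ is drawn in window $2q$. Let $W$ be the number of blocks that succeed. Taking one such level from each of them gives a ladder of length $W$.

A window hits any given set of $4p$ edges with probability $1-(1-1/\ell)^\ell\ge1-1/\eu$. In particular, with at least this probability, window $2q-1$ contains a bit edge of block $q$. Condition on the contents of this window, and let $\beta_i$ be the first such edge. The earlier windows miss $\beta_i$ with probability at least $1-L/m=\frac12$. Independently, window $2q$ hits $A_i$ with probability at least $1-1/\eu$, since $|A_i|=4p$. Hence
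\[
\EE[W]\;\ge\;\tfrac12(1-1/\eu)^2\,p\;>\;\tfrac{3}{16}\,p .
\]
Lemmas \ref{L-seq}, \ref{L-double} and \ref{L-avg} give $f(E,B_0)\ge\EE[g_1(E,B_0)]\ge2^{p/8}-1$.
\end{proof}

\section{Lower bound for \RP}\label{S-RP}

The bound for \RP\ follows from Lemma \ref{L-double} with a different schedule. Chains of length one now suffice.

\begin{theorem}\label{T-RP}
Let $r=s=1$ and $t=\lambda$, so that $H_{n,r,s,t}$ has $m=\Theta(p^2\log p)$ edges. Started from~$B_0$, \RP\ makes in expectation at least $2^{p/8}-1=2^{\Omega(\sqrt{m/\log m})}$ switches.
\end{theorem}

\begin{proof}
Let $L=p$ and $X_k=\{e\in E\mid\sigma(e)\le\frac{k}{2p}\}$. If $X_k$ meets $F\setminus B$, then it contains the edge of lowest priority in $F\setminus B$. So \Count\ may always choose the same edge $e$ and the same tree $B'$ as \RP. It then follows the recursion of \RP, cut off when the time exceeds $L$. Hence \RP\ makes at least $g_1(E,B_0)$ switches.

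The schedule fails to be safe with probability at most $4n2^{-\lambda}\le\frac1{16}$. Say that block $q$ succeeds if it has a level $i$ with $\sigma(\beta_i)\in(\frac{q-1}{2p},\frac{q}{2p}]$ whose chain edge lies in $X_q$. If $W$ blocks succeed, we get a ladder of length $W$, in which both times of the level taken from block $q$ equal $q$. Each of the $4p$ levels of block $q$ qualifies independently with probability $q/(4p^2)$. Therefore
\[
\EE[W]\;\ge\;\sum_{q=1}^p\bigl(1-\eu^{-q/p}\bigr)\;\ge\;\sum_{q=1}^p\frac{q}{2p}\;\ge\;\frac p4 .
\]
The theorem follows from Lemmas \ref{L-double} and \ref{L-avg}.
\end{proof}

\section{Lower bound for \RB}\label{S-RB}

\begin{theorem}\label{T-RB}
Let $r=\lambda$, $s=1$ and $t=\lambda^2$, so that $H_{n,r,s,t}$ has $m=\Theta(p^2\log^2p)$ edges. Started from $B_0$, \RB\ makes in expectation at least $2^{p/8}-1=2^{\Omega(\sqrt m/\log m)}$ switches.
\end{theorem}

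We show that a suitable set of bits, read as a binary number, can only grow by one at a time. Let $E_x=\{e\in E\mid\sigma(e)>x\}$ and $\theta=1-1/\lambda\ge\frac12$. Call the priorities \emph{safe} if $E_\theta$ is functional and $A_i\subseteq E_{1/2}$ for every $i\in[n]$.

\begin{lemma}\label{L-bland}
Suppose that the priorities are safe, and that there are levels $i_1>\dots>i_h$ with
\[
\sigma(\beta_{i_1})<\dots<\sigma(\beta_{i_h})\le\tfrac12
\qquad\text{and}\qquad
A_{i_q}\cap E_\theta=\emptyset\ \text{ for all } q\in[h].
\]
Then \RB, started from $B_0$, makes at least $2^h-1$ switches.
\end{lemma}

\begin{proof}
For a tree $B$, let $N(B)$ be the sum of $2^{h-q}$ over all $q$ with $\beta_{i_q}\in B$. Then $N(B_0)=0$. The final tree is optimal for $E$, so it has $N=2^h-1$ by Lemma \ref{L-opt}$(i)$. Define a \emph{round} to be a switch to one of the edges $\beta_{i_q}$, together with the maximal run of switches to edges of $E_\theta$ that follows it. Rounds are disjoint, since no $\beta_{i_q}$ lies in $E_\theta$, and switches outside the rounds do not increase $N$. It suffices to show that a round increases $N$ by at most one.

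Consider a round that leads from $B$ to $B'$ and begins with $\beta_i$, where $i=i_q$. No edge of higher priority than $\beta_i$ improves $B$, so $B$ is optimal for $F=B\cup E_{\sigma(\beta_i)}$. As $F\supseteq E_{1/2}\supseteq E_\theta$, the set $F$ is functional and has no blocked level. Levels $i_{q+1},\dots,i_h$ are live in $F$, and level $i$ is not. Lemma~\ref{L-opt}$(i)$ gives
\[
\beta_{i_{q+1}},\dots,\beta_{i_h}\in B,\qquad A_i\cap B=\emptyset,\qquad y_B(u_{i+1})=y_B(w_{i+1}).
\]
Whether an edge leaving a level above $i$ is improving depends only on the part of the tree above level $i$. No such edge of $E_\theta$ improves $B$, so this part stays the same throughout the round. Thus $u_{i+1}$ and $w_{i+1}$ keep equal values, the edge $b_i\to u_{i+1}$ is never improving, and $\beta_i\in B'$.

The round ends only when no edge of $E_\theta$ is improving, so $B'$ is optimal for the functional set $B'\cup E_\theta$. This set contains $\beta_i$, and it avoids $A_i$ because both $B$ and $E_\theta$ do. So level $i$ is blocked in it, and by Lemma \ref{L-opt}$(ii)$ none of $\beta_{i_{q+1}},\dots,\beta_{i_h}$ is in $B'$. Hence $N(B')=N(B)+2^{h-q}-(2^{h-q}-1)=N(B)+1$.
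\end{proof}

\begin{proof}[Proof of Theorem \ref{T-RB}]
The priorities fail to be safe with probability at most
\[
4n\,\theta^{\lambda^2}+n2^{-\lambda}\;\le\;5n2^{-\lambda}\;\le\;\tfrac1{16}.
\]
Say that block $q$ succeeds if it has a level $i$ with $\sigma(\beta_i)\in(\frac{q-1}{2p},\frac{q}{2p}]$ and $A_i\cap E_\theta=\emptyset$. Each of its $4p$ levels qualifies independently with probability $\theta^\lambda/(2p)\ge1/(8p)$. So the number $W$ of blocks that succeed has $\EE[W]\ge(1-\eu^{-1/2})p>\frac{3}{16}p$. One such level from each of these blocks gives a sequence as in Lemma~\ref{L-bland}, with $h=W$. The theorem follows from Lemma~\ref{L-avg}.
\end{proof}

\section{Concluding remarks and open problems}\label{S-conclude}

All three proofs use $\Theta(p^2)$ levels to obtain $\Omega(p)$ doublings. The cube root in Theorem \ref{T-RF} comes from the chains, which have length $\Theta(p)$ so that they are likely to be hit within one of the $2p$ windows. Whether the bound for \RF\ can be raised to $2^{\tilde\Omega(\sqrt m)}$ was asked in \cite{FHZ}, and our argument does not answer this. It also leaves open the question, raised there, of whether similar bounds hold for graphs of out-degree two, since we still rely on parallel copies of the auxiliary edges.

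\end{document}
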